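\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathbf M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Homogenization with and without entropy]{Homogenization of cross-diffusion systems\\ with and without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dichotomy is proved for cross-diffusion systems in space-time periodic media in two or more space dimensions. If the diffusion matrix has an entropy structure, the system homogenizes for every scalar conductivity and every small perturbation of the diffusion tensor. Otherwise, a conductivity and an arbitrarily small perturbation can steer any nonconstant smooth state exactly to any smooth state with the same mass and nonvanishing gradient. In this case, homogenization fails in some periodic medium, and fixed initial data generate arbitrary small macroscopic profiles. When the conductivity does not depend on time, an entropy is not necessary: an estimate which is nonlocal in time yields the homogenization limit for a strictly larger class of systems.
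\end{abstract}

\keywords{Periodic homogenization, strongly coupled parabolic systems, entropy structure, controllability, convex order, Hilbert transform}

\subjclass[2020]{35B27, 35K40, 35K59, 93B05}

\maketitle

\section{Introduction}

In electrolytes, tissues, and competing populations, the gradient of one species drives the fluxes of the others. The diffusion matrices of such mixtures are rarely positive definite, so the usual energy estimate is not available. It is replaced by an entropy structure, that is, a convex function whose Hessian turns the diffusion matrix into a positive definite one. Global existence \cite{Jue15}, partial regularity \cite{BRZ22}, weak-strong uniqueness \cite{GHJ26}, and decay to equilibrium \cite{GeJu26} have been derived from this hypothesis. The surrounding medium is often heterogeneous, and it may change in time, for instance when channels open and close. We ask which diffusion matrices lead to a macroscopic law in all such media.

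For coercive parabolic problems, homogenization with coefficients oscillating in space and time is classical \cite{BLP78}. Two-scale convergence \cite{All92,Ngu89} was adapted to this setting by Holmbom \cite{Hol97}, uniform regularity estimates for systems are due to Geng and Shen \cite{GeSh15}, and scalar nonlinear diffusion was studied in \cite{AkOk20}. The closest predecessor of our work is the paper of J\"ungel and Ptashnyk \cite{JuPt19}. They homogenized degenerate cross-diffusion systems with an entropy structure in perforated domains and in static media, where the diffusion matrix is multiplied by a periodic conductivity.

Criteria for the existence of an entropy were given by Chen and J\"ungel \cite{ChJu21} and by Chen, J\"ungel, and Zhang \cite{CJZ26}, who also exhibit systems without an entropy structure. These works do not decide whether the entropy is needed for homogenization or is only a tool of the proof.

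We show that the answer depends on the medium. If the conductivity may vary in time, an entropy structure is necessary and sufficient for homogenization that is stable under small perturbations (Theorem \ref{thm1}). Necessity follows from a stronger result: without an entropy, the system is exactly controllable through the medium, with the mass as its only invariant (Theorem \ref{thm2}). If the conductivity is static, as in \cite{JuPt19}, the entropy is not necessary, and we prove homogenization for systems that have none (Theorem \ref{thm3}).

The main difficulty is that there are no a priori estimates when the entropy is missing. We therefore use homogenization itself to build solutions. A travelling insulating barrier makes any parabolic system behave like the scalar heat equation, and this allows us to rearrange the mixture at arbitrarily small cost. A normal vector to the set of accessible states then turns out to be a discrete entropy variable.

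Several ideas are borrowed. Deriving an entropy from the impossibility of certain processes goes back to the axiomatic thermodynamics of Feinberg and Lavine \cite{FeLa23} and Lieb and Yngvason \cite{LiYn99}. We also use the cross-flow heat exchanger described in \cite{MiPs17}, the product laminates of Marino and Spagnolo \cite{MaSp69}, Bony's nearest-point argument \cite{Bon69}, and a doubling argument modeled on the theory of $\delta$-monotone maps \cite{Kov07}. Testing a linear parabolic equation with the Hilbert transform of its solution is due to Kaplan \cite{Kap66}.

Section \ref{sec.main} contains the models and the main results, which are proved in Sections \ref{sec.thm1}--\ref{sec.thm3}. Estimates for linear systems are collected in Appendix \ref{app.lin}. The technical Lemma \ref{lem.heat} is proved in Appendix \ref{app.heat}, and Appendix \ref{app.ex} presents a system that separates static from time-dependent media.

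\section{Formulation of the microscopic models and main results}\label{sec.main}

Let $d\ge2$. We consider the system
\begin{equation}\label{eq}
  \pa_t u=\diver\big(p(x,t)(A(u)+B(x,t))\na u\big)
\end{equation}
for the concentrations $u=(u_1,\ldots,u_n)$. The gradient $\na u$ is an $n\times d$ matrix, on which $A(u)$ acts from the left. The conductivity $p$ affects all species alike, and $B$ is a small deviation from this idealization. We use the Euclidean norm for vectors and gradients and the operator norm for linear maps. The Frobenius product is denoted by ``:'', and $\T^d=\R^d/\mathbb Z^d$. Our assumptions are as follows.

\begin{itemize}
\item[{\bf A1.}] Diffusion matrix: The set $\dom\subset\R^n$ is open and convex, $A\in C^\infty(\dom;\R^{n\times n})$, and all eigenvalues of $A(u)$ have positive real parts.
\item[{\bf A2.}] Medium: The function $p$ is measurable and $0<\inf p\le\sup p<\infty$. The function $B$ is measurable with values in the linear maps of $\R^{n\times d}$, and $\sup|B|<\delta$.
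\end{itemize}

Assumption A1 is the normal ellipticity required for local classical solvability \cite{Ama90}. A pair $(p,B)$ satisfying Assumption A2 is called a {\em $\delta$-medium}. There is no restriction on the contrast $\sup p/\inf p$. The medium is {\em periodic} if $p$ and $B$ have period one in each variable, and {\em static} if $p$ does not depend on time. For a periodic medium, the microscopic model reads
\begin{equation}\label{eq.eps}
  \pa_t u^\eps=\diver\Big(p\Big(\frac x\eps,\frac t{\eps^2}\Big)
  \Big(A(u^\eps)+B\Big(\frac x\eps,\frac t{\eps^2}\Big)\Big)\na u^\eps\Big).
\end{equation}

Throughout, $K\subset\dom$ is compact and convex. A {\em neighborhood} of $K$ is an open convex set $\OO\supset K$ with compact closure in $\dom$. Let $S(u)$ be the symmetric positive definite solution of $SA+A^\top S=4I$. We always take $\delta$ so small that $\delta|S|\le1$ on $\overline\OO$. Then
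\begin{equation}\label{symm}
  S(z)G:(A(z)+B)G\ge|G|^2\quad\text{for }z\in\overline\OO,\ |B|\le\delta,\ G\in\R^{n\times d}.
\end{equation}
Hence, for a periodic $\delta$-medium, the unit-cell problem
\begin{equation}\label{cell}
  \pa_sV=\diver_y\big(p(y,s)(A(z)+B(y,s))(G+\na_yV)\big)
\end{equation}
has a unique periodic solution $V\in L^2(\T;H^1(\T^d))$ with zero mean. The macroscopic system is
\begin{equation}\label{macro}
  \pa_tu=\diver\big(A_{\rm hom}(u)\na u\big),\quad
  A_{\rm hom}(z)G=\int_{\T^{d+1}}p\,(A(z)+B)(G+\na_yV)\,dyds.
\end{equation}
A weak solution of any of these systems is a distributional solution with values in a compact subset of $\dom$ and with $\na u\in L^2_{\rm loc}$.

\begin{definition}
{\rm (i)} An {\em entropy on $K$} is a function $h$, of class $C^2$ near $K$, such that $h''(u)\xi\cdot\xi>0$ and $h''(u)\xi\cdot A(u)\xi>0$ for all $u\in K$ and $\xi\ne0$.

{\rm (ii)} The matrix $A$ {\em homogenizes near $K$} in a class of periodic media if there are $\delta>0$ and a neighborhood $\OO$ of $K$ with the following property. For every $\delta$-medium in the class and every open set $Q\subset\R^{d+1}$, any sequence of $\OO$-valued weak solutions of \eqref{eq.eps} in $Q$ with $\eps\to0$ has a subsequence converging in $L^2_{\rm loc}(Q)$ to a weak solution of \eqref{macro}.
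\end{definition}

\subsection*{Time-dependent media}

\begin{theorem}[Entropy and homogenization]\label{thm1}
Let Assumption A1 hold. The following statements are equivalent.

{\rm (i)} The matrix $A$ has an entropy on $K$.

{\rm (ii)} The matrix $A$ homogenizes near $K$ in the class of all periodic media.

{\rm (iii)} There are $\delta>0$ and a neighborhood $\OO$ of $K$ such that, in every periodic $\delta$-medium, all $\OO$-valued weak solutions of \eqref{eq} on $\T^d\times\T$ are constant.
\end{theorem}

The hypotheses A1--A2 of \cite{JuPt19} provide an entropy on every compact convex subset of the state space. Theorem \ref{thm1} shows that the failure of this property on a single such subset destroys homogenization, whatever the behavior of $A$ at $\pa\dom$. The implications starting from (i) are a variant of the known entropy method. The converse ones rest on the next result.

\begin{theorem}[Controllability without entropy]\label{thm2}
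Let Assumption A1 hold, and suppose that $A$ has no entropy on $K$. Let $\OO$ be a neighborhood of $K$ and $\delta>0$. Let $u^0,u^1\in C^\infty(\T^d;\OO)$ have the same mean $\bar u$, let $u^0$ be nonconstant, and let $\na u^1(x)\neq0$ for all $x$. Then there exist a $\delta$-medium and a continuous solution $u:\T^d\times[0,1]\to\OO$ of \eqref{eq} such that
$$
  u(0)=u^0,\quad u(1)=u^1.
$$
The functions $u$, $p$, and $B$ are smooth on each of finitely many closed time intervals covering $[0,1]$.
\end{theorem}

The datum $u^0$ may be arbitrarily close to equilibrium and may take its values far from $K$.

\begin{corollary}[Loss of the macroscopic law]\label{cor}
Let $A$, $\OO$, $\delta$, and $u^0$ be as in Theorem \ref{thm2}.

{\rm (i)} In some periodic $\delta$-medium $(p,B)$, system \eqref{eq} has a nonconstant periodic solution with values in $\OO$.

{\rm (ii)} There are $\eta>0$ and conductivities $p_k$ with common positive lower and upper bounds, satisfying $p_k(x,t)=p(2^kx,4^kt)$ for $t>2$, such that the following holds. Let $w\in C_c^\infty(\T^d\times(2,\infty);\R^n)$ have zero spatial mean and $|w|\le\eta$. Then, for all large $k$, there are $\delta$-media $(p_k,B_k)$ and $\OO$-valued solutions $u_k$ of \eqref{eq} with $u_k(0)=u^0$ and
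$$
  u_k\rightharpoonup\bar u+w\quad\text{weakly* in }L^\infty(\T^d\times(2,\infty)).
$$
\end{corollary}

\subsection*{Static media}

For static media, the entropy variable $h'(u)$ can be replaced by a vector field that is not a gradient.

\begin{itemize}
\item[{\bf A3.}] Generalized entropy variable: There are an $\R^n$-valued function $\varphi$, of class $C^1$ near $K$, and symmetric positive definite matrices $D,R\in\R^{n\times n}$ such that, for $u\in K$ and $(\xi,\zeta)\in\R^{2n}\setminus\{0\}$,
\begin{align}
  \varphi'(u)\xi\cdot\zeta-\varphi'(u)\zeta\cdot\xi&<D\xi\cdot\xi+D\zeta\cdot\zeta,\label{S1}\\
  \big(\varphi'(u)\xi+D\zeta\big)\cdot A(u)\xi&>R\xi\cdot\xi-R\zeta\cdot\zeta.\label{S2}
\end{align}
\end{itemize}

An entropy $h$ gives Assumption A3 with $\varphi=h'$, $D=\eta I$, and $R=\eta\max_K|A|\,I$ for small $\eta>0$.

\begin{theorem}[Homogenization limit without entropy]\label{thm3}
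Let Assumptions A1 and A3 hold. Then $A$ homogenizes near $K$ in the class of static periodic media. There exist $A$ and $K$ satisfying these assumptions such that $A$ has no entropy on $K$.
\end{theorem}

\begin{remark}[Scope of the results]\rm
The time dependence of $p$ cannot be removed from Theorem \ref{thm1}, by Theorem \ref{thm3}. The perturbation $B$ cannot be removed from Theorem \ref{thm2}: if $A=I$ on a ball and $B=0$, solutions starting in this ball stay there. We do not know whether Corollary \ref{cor}(i) holds with $B=0$, nor whether Assumption A3 is necessary for static media. The homogenization statements concern given solutions with values in $\OO$ and do not assert their existence.
\qed
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec.thm1}

We first show that a local gradient bound is all that is needed for the limit.

\begin{lemma}[Convergence]\label{lem.conv}
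Let $u^\eps$ be $\OO$-valued weak solutions of \eqref{eq.eps} in $Q$ such that $(\na u^\eps)$ is bounded in $L^2_{\rm loc}(Q)$. Then, as $\eps\to0$, a subsequence converges in $L^2_{\rm loc}(Q)$ to a weak solution of \eqref{macro}.
\end{lemma}

\begin{proof}
The time derivatives are locally bounded in $L^2(H^{-1})$. By the Aubin-Lions lemma, a subsequence converges to some $u$ in $L^2_{\rm loc}$ and a.e. By two-scale compactness with respect to $(x/\eps,t/\eps^2)$ \cite{Hol97}, we may assume that $\na u^\eps\rightharpoonup\na u+\na_yV$ two-scale, where $V(x,t,y,s)$ has zero mean in $y$. Since $A(u^\eps)\to A(u)$ boundedly a.e., the fluxes converge two-scale to
$$
  J=p(A(u)+B)(\na u+\na_yV).
$$

Let $\psi\in C_c^\infty(Q)$, and let $\phi(y,s)$ be smooth and periodic with zero mean in $y$. Write $\pa_s\phi=\diver_y\Phi$, where $\Phi$ has the same properties. A superscript $\eps$ on $\phi$ and $\Phi$ denotes evaluation at $(x/\eps,t/\eps^2)$. Then
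$$
  \frac1\eps\int_Q\psi u^\eps\cdot(\pa_s\phi)^\eps
  =-\int_Q\na(\psi u^\eps):\Phi^\eps\to\int_Q\int_{\T^{d+1}}\psi V\cdot\pa_s\phi.
$$
Therefore, the test function $\eps\psi\phi^\eps$ in \eqref{eq.eps} gives $\pa_sV=\diver_yJ$ for a.e.\ $(x,t)$. This is \eqref{cell} with $z=u(x,t)$ and $G=\na u(x,t)$. By uniqueness, the mean of $J$ equals $A_{\rm hom}(u)\na u$, and test functions independent of $(y,s)$ yield \eqref{macro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h$ be an entropy on $K$. For small $\OO$ and $\delta$, there is $\alpha>0$ such that $h''(z)G:(A(z)+B)G\ge\alpha|G|^2$ for $z\in\overline\OO$ and $|B|\le\delta$. This choice does not depend on $p$. Given $\psi\in C_c^\infty(Q)$, we test \eqref{eq.eps} with $\psi^2h'(u^\eps)$. The chain rule is justified by mollification in time, which preserves values in the convex set $\OO$. We obtain
$$
  \alpha\inf p\int_Q\psi^2|\na u^\eps|^2\le\int_Qh(u^\eps)\pa_t\psi^2+C\int_Q|\psi||\na\psi||\na u^\eps|.
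$$
Thus $(\na u^\eps)$ is bounded in $L^2_{\rm loc}$, and Lemma \ref{lem.conv} gives (ii). For a periodic solution, the same computation on $\T^d\times\T$ with $\psi=1$ gives $\na u=0$. Hence $u$ is constant, which proves (iii).

If $A$ has no entropy on $K$, Corollary \ref{cor}(i), proved in the next section, provides a nonconstant periodic solution $U$ for every $\OO$ and $\delta$. So (iii) fails. The functions $U(x/\eps,t/\eps^2)$ solve \eqref{eq.eps} and converge weakly to a constant, but no subsequence converges strongly. So (ii) fails as well.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sec.thm2}

We suppose throughout this section that the hypotheses of Theorem \ref{thm2} hold. Then $n\ge2$, since $u^2$ is an entropy for $n=1$.

A {\em path} is a continuous function $u:\T^d\times[0,T]\to\OO$ which, on each of finitely many closed intervals covering $[0,T]$, is smooth and solves
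\begin{equation}\label{path}
  \pa_tu=\diver(p\MM\na u),\quad|\MM-A(u)|<\delta,
\end{equation}
with a smooth function $p>0$ and a smooth tensor field $\MM$. A path solves \eqref{eq} with $B=\MM-A(u)$. Paths preserve the mean and can be concatenated. Their duration can be changed by multiplying $p$ by a constant. We use two further properties.

\begin{itemize}
\item[(P1)] If the initial value of a path is replaced by a uniformly close smooth function, the solution of the same linear system \eqref{path} is again a path, and it is uniformly close to the original one. This follows from \eqref{symm} and Lemma \ref{lem.lin}.
\item[(P2)] Let $u$, $J$, and $p>0$ be smooth, with $u$ valued in $\OO$. If $\pa_tu=\diver J$ and $|J-pA(u)\na u|<\delta p|\na u|$ everywhere, then $u$ is a path. Indeed, we can take
$$
  \MM G=A(u)G+\frac{\na u:G}{|\na u|^2}\Big(\frac Jp-A(u)\na u\Big).
$$
\end{itemize}

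The following lemma is proved in Appendix \ref{app.heat}.

\begin{lemma}[Emulation of scalar diffusion]\label{lem.heat}
Let $f\in C^\infty(\T^d;\OO)$, let $q\in C^\infty(\T^d)$ be positive, and let $v$ solve $\pa_tv=\diver(q\na v)$ with $v(0)=f$. For every $T>0$, the function $v(T)$ is a uniform limit of final values of paths starting from $f$.
\end{lemma}

We call the final values of paths starting from $u^0$ {\em reachable}, and we denote their weak closure in $L^2(\T^d)$ by $\RR$. The {\em law} of a function on $\T^d$ is the image of the Lebesgue measure. Let $\LL$ be the set of laws of elements of $\RR$. We write $\mu'\prec\mu$ if $\int h\,d\mu'\le\int h\,d\mu$ for all convex functions $h$.

\begin{lemma}[Mixing]\label{lem.mix}
{\rm (i)} Every continuous $g\in\RR$ with values in $\OO$ is a uniform limit of reachable functions.

{\rm (ii)} The set $\LL$ is closed under weak convergence of measures, and $\mu'\prec\mu\in\LL$ implies $\mu'\in\LL$. Every function whose law lies in $\LL$ belongs to $\RR$.
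\end{lemma}

\begin{proof}
If reachable functions $f_k$ converge weakly to $g$, then $e^{s\Delta}f_k\to e^{s\Delta}g$ uniformly for each $s>0$. Lemma \ref{lem.heat} and the limit $s\to0$ give (i). By the same lemma and weak continuity, $\RR$ is invariant under the semigroups generated by $\diver(q\na\,\cdot\,)$. We prove (ii) in four steps.

{\em Step 1: averaging.} Let $\Omega\subset\T^d$ be open and connected with $|\pa\Omega|=0$. Let $\Pi_\Omega$ replace a function on $\Omega$ by its mean over $\Omega$ and leave it unchanged elsewhere. Take a smooth function $\psi\ge0$ which is positive exactly on $\Omega$. For $g\in\RR$, let $v_\eta\in\RR$ be the value at $t=\eta^{-1/2}$ of the solution with conductivity $q=\psi+\eta$ and datum $g$. Then $\|v_\eta\|_{L^2}\le\|g\|_{L^2}$ and
$$
  \int\psi|\na v_\eta|^2\le\frac{\eta^{1/2}}2\|g\|_{L^2}^2,\quad
  \Big|\int(v_\eta-g)\phi\Big|\le\eta^{1/2}\|g\|_{L^2}\|\Delta\phi\|_{L^2}
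$$
for all smooth $\phi$ that are constant on $\Omega$. Thus $v_\eta\rightharpoonup\Pi_\Omega g$, and $\Pi_\Omega g\in\RR$. Since $d\ge2$, any two cubes can be joined by a tube of arbitrarily small measure. Hence $\RR$ is also invariant under averaging over the union of two cubes.

{\em Step 2: permutations.} Let $g\in\RR$ be constant on the cubes of a uniform grid, with values $a$ and $b$ on two of them. Divide both cubes into $N$ equal subcubes. For the pairs $(i,j)$ in lexicographic order, average over the $i$th subcube of the first cube and the $j$th subcube of the second. The value $x_{ij}$ produced at step $(i,j)$ satisfies
$$
  x_{ij}=\tfrac12(x_{i,j-1}+x_{i-1,j}),\quad x_{i0}=a,\quad x_{0j}=b.
$$
Thus $x_{iN}$ is the expected boundary value of a walk from $(i,N)$ that lowers either index with probability $1/2$. By the law of large numbers, $x_{iN}\to b$ as $N\to\infty$, uniformly for $i\le(1-\eta)N$ and any fixed $\eta>0$. So the mean over the first cube tends to $b$, and by conservation the mean over the second tends to $a$. Averaging over each cube and letting $N\to\infty$ exchanges the two values. Hence all permutations of the cubes preserve membership in $\RR$.

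{\em Step 3: Markov operators.} Let $L$ be a positive linear operator on $L^2(\T^d)$ that preserves constants and integrals. Let $E_k$ denote averaging on the grid of mesh $1/k$. By Birkhoff's theorem, $E_kLE_k$ acts on grid functions as a convex combination of permutations. A combination $N^{-1}\sum_{l=1}^N\pi_l$ is realized by dividing each cube into $N$ equal subcubes, permuting the $l$th subcubes by $\pi_l$, and applying $E_k$. Therefore $E_kLE_kg\in\RR$ for $g\in\RR$, and $k\to\infty$ gives $Lg\in\RR$.

{\em Step 4: laws.} Let $g\in\RR$, let $g'$ be bounded, and let $(X,Y)$ be a coupling of the laws of $g'$ and $g$. For $\phi\in L^2$, write $\mathbb E[\phi\,|\,g]=\hat\phi(g)$ and set $L\phi(x)=\mathbb E[\hat\phi(Y)\,|\,X=g'(x)]$. Step 3 shows that the function $x\mapsto\mathbb E[Y\,|\,X=g'(x)]$ belongs to $\RR$. If the laws are ordered by $\prec$, Strassen's theorem \cite{Str65} provides a coupling with $\mathbb E[Y\,|\,X]=X$, so $g'\in\RR$. If the law of $g'$ is a weak limit of laws in $\LL$, we choose couplings with $\mathbb E|X-Y|\to0$, and again $g'\in\RR$. Every probability measure on $\overline\OO$ is the law of some function, so (ii) follows.
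\end{proof}

Mixing can only lower a law in the convex order. The next operation can raise it. Let $K_0\subset\OO$ be a compact convex set containing $K$ and the range of $u^0$. Let $K_j$ be the set of points at distance at most $jr_0$ from $K_0$, where $r_0>0$ is so small that $K_2\subset\OO$.

\begin{lemma}[Exchange]\label{lem.ex}
There exists $r>0$ with the following property. Let $\mu\in\LL$ be finitely supported in $K_2$ and of the form
$$
  \mu=\mu'+\lambda(\delta_{m+\xi}+\delta_{m-\xi}),\quad\mu'\ge0,\ \lambda>0,\ 2|\xi|\le r.
$$
Let $M\in\R^{n\times n}$ satisfy $|M-A(m)|\le\delta/2$. Then, for $0\le t\le1$,
\begin{equation}\label{exch}
  \mu'+\lambda\big(\delta_{m+e^{-tM}\xi}+\delta_{m-e^{-tM}\xi}\big)\in\LL.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x_2)$ be a step function which equals $m$ on an interval $E$ of length $2\lambda$ and has the law $\mu'$ on the complement. Let $F$ and $\psi$ be the mollifications of $g$ and $1_E$ with the same nonnegative kernel. Set
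$$
  \chi(y)=\tanh(\Lambda\sin2\pi y),\quad\kappa(y)=-\frac1{\chi'(y)}\int_{1/4}^y\chi(y')dy'.
$$
The integral and $\chi'$ have simple zeros at $1/4$ and $3/4$ modulo one, and opposite signs elsewhere. So $\kappa$ is smooth, periodic, and positive, and $-(\kappa\chi')'=\chi$. For $1/\eps\in\mathbb N$, define
$$
  \widetilde M(x_2)=A(F(x_2))+M-A(m),\quad
  v(x,t)=F(x_2)+\chi(x_1/\eps)\psi(x_2)e^{-t\widetilde M(x_2)}\xi.
$$
We have $|v-F|\le Cr$, where $C$ depends only on $\max_{\overline\OO}|A|$ and $\delta$. We fix $r$ so small that $v$ takes values in $\OO$ and $|A(v)-A(F)|\le\delta/4$.

The function $v(0)$ is the mollification in $x_2$ of $g+\chi1_E\xi$, with $x_1$ held fixed. Since $|\chi|\le1$ and $\chi$ has zero mean, Jensen's inequality shows that the law of $v(0)$ is $\prec\mu$. Hence $v(0)\in\RR$. Let $u$ solve
$$
  \pa_tu=\diver\big(\eps^2\kappa(x_1/\eps)\widetilde M(x_2)\na u\big),\quad u(0)=v(0).
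$$
The function $v$ solves this system up to a residual that is uniformly $O(\eps^2)$, which comes from the derivatives in $x_2$. In the variable $x/\eps$, the coefficients are uniformly smooth and parabolic. Lemma \ref{lem.lin} gives $|u-v|\le C\eps^2$ for $t\le1$. So $u$ is a path for small $\eps$. By Lemma \ref{lem.mix}(i) and (P1), $u(t)\in\RR$.

The law of $v(t)$ does not depend on $\eps$, and therefore it belongs to $\LL$. As the mollification scale tends to zero and $\Lambda\to\infty$, it converges to the measure in \eqref{exch}.
\end{proof}

We refer to $m\pm\xi$ as the inputs and to $m\pm e^{-tM}\xi$ as the outputs of an exchange. We next produce a small amount of every state.

\begin{lemma}[Enlarging the support]\label{lem.seed}
Every finite subset of $\operatorname{int}K_2$ lies in the convex hull of the support of some finitely supported measure $\mu\in\LL$ with support in $K_2$.
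\end{lemma}

\begin{proof}
Since $u^0$ is nonconstant, averaging it over a suitable set and over the complement gives a law in $\LL$ with two distinct atoms in $K_0$. Let $Z_0$ be the segment between them. Let $Z_{k+1}$ be the convex hull of $Z_k$ and of the outputs of all exchanges whose inputs lie in $Z_k$ and whose outputs both lie in $K_2$. Put $Z=\bigcup_kZ_k$.

If finitely many points lie in the convex hull of the support of a finitely supported $\mu\in\LL$, we can create small atoms at these points by merging small parts of the atoms of $\mu$. This lowers $\mu$ in the convex order and keeps a positive mass at all old atoms. By Lemma \ref{lem.ex} and induction on $k$, the assertion holds for all finite subsets of $Z$. It remains to show that $\operatorname{int}K_2\subset Z$.

The convex set $Z$ has interior points. Otherwise, it lies in a hyperplane with a normal $\nu$. We take distinct nearby inputs $m\pm\xi\in Z_0$ and choose $M$ with $\nu\cdot M\xi\ne0$. For small $t>0$, the outputs lie in $K_2$ but not in the hyperplane, a contradiction.

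Suppose that $\operatorname{int}K_2\not\subset Z$. Then $\pa Z$ meets $\operatorname{int}K_2$. Taking the boundary point nearest to a suitable interior point of $Z$, we find an open ball in $Z$, of radius $\varrho$, which touches $\pa Z$ at some $z\in\operatorname{int}K_2$. Its outer unit normal $\nu$ at $z$ defines a supporting hyperplane of $Z$. Fix a unit vector $\tau\perp\nu$, a matrix $M$ with $|M-A(z)|<\delta/2$ and $\nu\cdot M\tau\ne0$, and $t\in(0,1]$ with $\nu\cdot e^{-tM}\tau\ne0$. For small $s>0$, the inputs given by $m=z-s^2\nu/\varrho$ and $\xi=s\tau$ lie in the ball, and the outputs lie in $K_2$. One output $z'$ satisfies
$$
  \nu\cdot(z'-z)=-s^2/\varrho+s|\nu\cdot e^{-tM}\tau|>0,
$$
which contradicts $z'\in Z$.
\end{proof}

The absence of an entropy enters through the following lemma. A family of points in $K_1$ is called {\em $\rho$-dense} if every point of $K_1$ is at distance less than $\rho$ from one of them. Repetitions are allowed.

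\begin{lemma}[No discrete entropy variables]\label{lem.rig}
There exists $\rho>0$ with the following property. Let $a_1,\ldots,a_N\in K_1$ be $\rho$-dense, and let $\phi_1,\ldots,\phi_N\in\R^n$ satisfy
\begin{align}
  \sum_{i=1}^N\phi_i\cdot(a_{\pi(i)}-a_i)&\le0&&\text{for all permutations }\pi,\label{CM}\\
  (\phi_i-\phi_j)\cdot A\Big(\frac{a_i+a_j}2\Big)(a_i-a_j)&\ge\frac\delta2|\phi_i-\phi_j||a_i-a_j|&&\text{if }|a_i-a_j|\le r.\label{WI}
\end{align}
Then $\phi_1=\cdots=\phi_N$.
\end{lemma}

\begin{proof}
{\em Step 1: propagation of smallness.} Let $0<\varrho_0\le r_0/2$. We claim that, for $\rho$ sufficiently small depending on $\varrho_0$,
\begin{equation}\label{doub}
  \max_i|\phi_i-c|\le C(\varrho_0)\max\{|\phi_i-c|:|a_i-z|\le\varrho_0\}
  \quad\text{for }z\in K_0,\ c\in\R^n.
\end{equation}
We may take $c=0$. Set $\omega(\varrho)=\max\{|\phi_i|:|a_i-z|\le\varrho\}$. Let $\gamma\in(0,1)$, $0<s\le\min\{\gamma\varrho_0/2,r/3\}$, and $\rho\le\gamma s/4$. Suppose that
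$$
  \varrho_0\le\varrho<|a_i-z|\le\min\{\varrho+\gamma s/4,r_0\}.
$$
Let $\nu=(a_i-z)/|a_i-z|$, and let $\tau\perp\nu$ be a unit vector. The points $a_i-\gamma s\nu\pm s\tau$ are at distance at most $|a_i-z|-\gamma s/2\le\varrho-\gamma s/4$ from $z$. So there are indices $j_\pm$ with $|a_{j_\pm}-z|\le\varrho$ and $a_i-a_{j_\pm}=\mp s\tau+O(\gamma s)$. Inequality \eqref{WI}, divided by $s$, yields
$$
  \mp\phi_i\cdot A(a_i)\tau\ge\Big(\frac\delta2-C(\gamma+s)\Big)|\phi_i|-C\omega(\varrho).
$$
We fix $\gamma$ and $s$ so that $C(\gamma+s)\le\delta/4$ and add the two inequalities. This gives $|\phi_i|\le C\omega(\varrho)$. Finitely many repetitions show that $\omega(r_0)\le C\omega(\varrho_0)$. Any two points of $K_0$ are joined by a chain in $K_0$ with a bounded number of steps of length at most $r_0/2$. Since the closed balls of radius $r_0$ centered in $K_0$ cover $K_1$, estimate \eqref{doub} follows.

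{\em Step 2: a convex limit.} Suppose that the lemma fails along a sequence $\rho_k\to0$. Both \eqref{CM} and \eqref{WI} are invariant under adding a constant to all $\phi_i$ and under positive scaling. So we may assume that $\phi_1^k=0$ and $\max_i|\phi_i^k|=1$. Condition \eqref{CM} is cyclical monotonicity. By Rockafellar's construction \cite[Theorem 24.8]{Roc70}, there is a convex function $h_k$, a maximum of affine functions with slopes among the $\phi_i^k$, such that $\phi_i^k\in\pa h_k(a_i^k)$. The $h_k$ are $1$-Lipschitz. After adding constants, a subsequence converges locally uniformly to a convex function $h$.

Subgradients converge at points where $h$ is differentiable. Hence, for any two such points $a,b\in K_1$ with $|a-b|<r$,
\begin{equation}\label{mon}
  (h'(a)-h'(b))\cdot A\Big(\frac{a+b}2\Big)(a-b)\ge\frac\delta2|h'(a)-h'(b)||a-b|.
\end{equation}
Moreover, $h$ is not affine on any ball centered in $K_0$. If its gradient were a constant $c$ on such a ball, estimate \eqref{doub} on a smaller ball would give $\max_i|\phi_i^k-c|\to0$. This contradicts the normalization.

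{\em Step 3: regularization.} Let $h_\sigma$ be the mollification of $h$ with a kernel that is positive exactly on the open ball of radius $\sigma<r_0/2$. For $z\in K_0$, set $H=h_\sigma''(z)$. This matrix is positive semi-definite, and $H\ne0$ by Step 2. We apply \eqref{mon} to $a=z-z'+s\xi$ and $b=z-z'$, replace the matrix by $A(z)$ at the cost of an error $O(\sigma+s)$, and average in $z'$. Dividing by $s^2$ and letting $s\to0$, we find for small $\sigma$, uniformly in $z$, that
$$
  H\xi\cdot A(z)\xi\ge\frac\delta4|H\xi||\xi|\quad\text{for all }\xi\in\R^n.
$$
If $H\xi_0=0$ for some $\xi_0\ne0$, we insert $\xi=\xi_0+t\xi_1$ and let $t\to0$ from both sides. This gives $H\xi_1=0$ for all $\xi_1$, which is impossible. So $H$ is invertible, and $h_\sigma$ is an entropy on $K_0\supset K$, contrary to our hypothesis.
\end{proof}

\begin{proposition}[Approximate controllability]\label{prop.app}
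Every continuous function $g:\T^d\to\OO$ with mean $\bar u$ is a uniform limit of reachable functions.
\end{proposition}

\begin{proof}
We may choose $K_0$ so that it also contains the range of $g$. Let $\mathcal X$ be the affine space of all $a=(a_1,\ldots,a_N)\in(\R^n)^N$ with mean $\bar u$. Let $\mathcal S\subset\mathcal X$ be the set of those $a$ for which $N^{-1}\sum_i\delta_{a_i}\in\LL$. It is closed. Let $\mathcal U\subset\mathcal X$ be the open set of $\rho$-dense families in $\operatorname{int}K_1$.

{\em Step 1: $\mathcal S\cap\mathcal U$ is open.} Let $b\in\mathcal X$ be close to a given point of $\mathcal S\cap\mathcal U$, and let $a\in\mathcal S$ be nearest to $b$. Then $a\in\mathcal U$. Set $\phi=b-a$. Any curve in $\mathcal S$ that starts from $a$ with velocity $\dot a$ satisfies $\sum_i\phi_i\cdot\dot a_i\le0$.

The curves $((1-t)a_i+ta_{\pi(i)})_i$ lie in $\mathcal S$ by Lemma \ref{lem.mix}, and they give \eqref{CM}. The curves of Lemma \ref{lem.ex} give $(\phi_i-\phi_j)\cdot M(a_i-a_j)\ge0$ whenever $|a_i-a_j|\le r$ and $|M-A((a_i+a_j)/2)|\le\delta/2$. Minimizing over $M$, we obtain \eqref{WI}. By Lemma \ref{lem.rig}, the $\phi_i$ are equal. Their sum vanishes, so $b=a\in\mathcal S$.

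{\em Step 2: conclusion.} Fix a $\rho$-dense family $z_1,\ldots,z_{N_0}$ in $\operatorname{int}K_1$, and define
$$
  \mathcal V=\{a\in\mathcal X\cap(\operatorname{int}K_1)^N:a_i=z_i\text{ for }i\le N_0\}\subset\mathcal U.
$$
Let $\mu$ be given by Lemma \ref{lem.seed} for the points $z_i$. For large $N$, we can create atoms of mass $1/N$ at these points and merge the remaining mass at its barycenter. This barycenter tends to $\bar u\in\operatorname{int}K_1$ as $N\to\infty$. So $\mathcal S$ meets $\mathcal V$. The set $\mathcal V$ is convex, and $\mathcal S\cap\mathcal V$ is open and closed in it. Therefore $\mathcal V\subset\mathcal S$.

Now let $N=N_0+k^d$. As the free points, take the means of $g$ on the grid of mesh $1/k$, shifted by a common vector of size $O(1/N)$ to restore the mean $\bar u$. This defines an element of $\mathcal V$ for large $k$, and its empirical measure converges to the law of $g$. Lemma \ref{lem.mix} finishes the proof.
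\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set $J=A(u^1)\na u^1$ and $g(t)=u^1-(2T-t)\diver J$ for $0\le t\le2T$. Since $\na u^1$ does not vanish, $g$ satisfies (P2) with $p=1$ when $T$ is small. By Proposition \ref{prop.app}, there are reachable functions arbitrarily close to $g(0)$ in the uniform norm. Starting from one of them, we solve the linear system \eqref{path} of $g$ up to the time $T$. By (P1) and Lemma \ref{lem.lin}, this is a path ending at $g(T)+w$, where $w$ has zero mean and is arbitrarily small in $C^1$. On $[T,2T]$, we continue with
$$
  u(t)=g(t)+\frac{2T-t}Tw,\quad\pa_tu=\diver\Big(J-\frac1T\na\Delta^{-1}w\Big).
$$
For small $w$, property (P2) applies, and $u(2T)=u^1$. We concatenate the paths and rescale time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f(x)=\bar u+\beta(\cos2\pi x_1,\sin2\pi x_1,0,\ldots,0)$ with $\beta>0$ so small that $f$ takes values in $\OO$. Its gradient does not vanish. Theorem \ref{thm2} provides a path $U$ of duration one from $f$ to $f$, with coefficients $p$ and $\MM$. Its periodic extension proves (i).

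For (ii), let $\eps=2^{-k}$. On $[0,1]$, we follow a path from $u^0$ to $f$. Let $V$ be a path of duration $3/4$ from $f$ to $f(2\,\cdot)$. We concatenate the paths $V(2^jx,4^jt)$ for $j=0,\ldots,k-1$, whose conductivities have the same bounds. At time $2-\eps^2$, we arrive at $f(x/\eps)$. From then on, we use the conductivity $p(x/\eps,t/\eps^2)$.

Let $t_j=j\eps^2\ge2-\eps^2$. On $[t_j,t_{j+1}]$, we work in the variables $y=x/\eps$ and $s=(t-t_j)/\eps^2$, and we set $w_j(y)=w(\eps y,t_j)$. We construct a path from $f+w_j$ to $f+w_{j+1}$. Choose $s_0<1$ such that $U$, $p$, $\MM$ are smooth and $\na U\ne0$ for $s\in[s_0,1]$.

On $[0,s_0]$, we solve the linear system of $U$ and write the solution as $U+w_j+e$. All derivatives of $w_j$ of positive order are $O(\eps)$. By Lemma \ref{lem.lin}, $e=O(\eps)$ in $C^1$, uniformly in $j$. Furthermore,
\begin{align*}
  e(s_0)&=\diver_yF_1,& F_1&=\int_0^{s_0}p\MM\na_y(w_j+e)\,ds=O(\eps),\\
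  w_{j+1}-w_j&=\diver_yF_2,& F_2&=\eps^{-1}\big(\na\Delta^{-1}(w(t_{j+1})-w(t_j))\big)(\eps y)=O(\eps).
\end{align*}
On $[s_0,1]$, we put $\lambda=(s-s_0)/(1-s_0)$ and
$$
  u_k=U+(1-\lambda)(w_j+e(s_0))+\lambda w_{j+1}.
$$
Its flux is $p\MM\na_yU+(F_2-F_1)/(1-s_0)$, and $\na_yu_k=\na_yU+O(\eps)$. On both intervals, $|u_k-U|\le\eta+O(\eps)$. If $\eta$ is small, depending only on $U$ and $\MM$, and $k$ is large, then \eqref{path} holds on the first interval and (P2) applies on the second. The resulting solution equals $U(x/\eps,t/\eps^2)+w+O(\eps)$ for $t>2$, which gives the stated limit.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec.thm3}

By compactness, there are $\alpha>0$, $\delta>0$, and a neighborhood $\OO$ of $K$ with the following properties. Inequality \eqref{S1} holds on $\overline\OO$ with the right-hand side multiplied by $1-\alpha$. Moreover, for $z\in\overline\OO$, $|B|\le\delta$, and $G,Z\in\R^{n\times d}$,
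\begin{equation}\label{S3}
  (\varphi'(z)G+DZ):(A(z)+B)G\ge RG:G-RZ:Z+\alpha|G|^2.
\end{equation}
Let $\HH$ be the Hilbert transform in time with symbol $\mathrm i\operatorname{sgn}\tau$. For $v\in C_c^\infty(\R;\R^n)$ with harmonic extension $\tilde v(t,s)$ to the half-plane $s>0$, we set
$$
  [v]^2=\int_\R\pa_tv\cdot D\HH v\,dt=\iint_{s>0}D\na\tilde v:\na\tilde v\,dtds.
$$
As $\varphi$ need not be a gradient, $\varphi(v)\cdot\pa_tv$ is not a time derivative. Its integral is an area term, which is controlled by this seminorm.

\begin{lemma}[Area inequality]\label{lem.area}
Let $\theta\in C_c^\infty(\R)$. There is $C>0$ such that all smooth functions $v:\R\to\OO$ satisfy
$$
  \int_\R\theta^2\varphi(v)\cdot\pa_tv\,dt\ge-[\theta v]^2-C.
$$
\end{lemma}

\begin{proof}
The Poisson extension $\tilde v$ takes values in $\overline\OO$. We extend $\theta$ to a function in $C_c^\infty(\R^2)$ with $\pa_s\theta=0$ at $s=0$. Set $X=[\theta v]$ and $Y^2=\iint\theta^2D\na\tilde v:\na\tilde v$. By the Stokes theorem and \eqref{S1},
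$$
  \int_\R\theta^2\varphi(v)\cdot\pa_tv\,dt
  =\iint\big(\pa_t(\theta^2\varphi(\tilde v))\cdot\pa_s\tilde v-\pa_s(\theta^2\varphi(\tilde v))\cdot\pa_t\tilde v\big)
  \ge-(1-\alpha)Y^2-CY.
$$
Let $E$ be the Poisson extension of $\theta v$, which is bounded independently of $v$. The function $\theta^2\tilde v-\theta E$ vanishes at $s=0$. Testing $\Delta(D\tilde v)=0$ with it gives
$$
  Y^2=\iint\theta D\na\tilde v:\na E+\iint D\na\tilde v:\big((E-2\theta\tilde v)\otimes\na\theta\big)
  \le XY+C(X+Y+1).
$$
Here, the term containing $E\otimes\na\theta$ has been integrated by parts. Hence $Y\le X+C$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $u=u^\eps$, and let $\psi(x)$ and $\theta(t)$ be cut-off functions whose product is supported in $Q$. We use the test function
$$
  \Phi(u)=\psi^2\big(\theta^2\varphi(u)+\theta D\HH(\theta u)\big)\in L^2(\R;H^1_0).
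$$
If $u$ is smooth in time, Lemma \ref{lem.area} and the $L^2$ bound for $\HH$ show that
$$
  \langle\pa_tu,\Phi(u)\rangle
  =\int\psi^2\bigg(\int_\R\theta^2\varphi(u)\cdot\pa_tu\,dt+[\theta u]^2-\int_\R\theta'u\cdot D\HH(\theta u)\,dt\bigg)dx\ge-C.
$$
The constant depends only on $\psi$, $\theta$, $\varphi$, $D$, and $\OO$. By mollification in time, the lower bound holds for weak solutions too.

Set $G=\theta\na u$ and $Z=\HH G$. Since $\HH$ is an isometry, $\int_\R RZ:Z\,dt=\int_\R RG:G\,dt$ for a.e.\ $x$. The weight $p(x/\eps)$ does not depend on time, so these two terms cancel when we integrate \eqref{S3} against $p\psi^2$. Therefore
$$
  \iint p(A(u)+B)\na u:\na\Phi(u)\,dxdt\ge\alpha\inf p\,\|\psi G\|_{L^2}^2-C\|\psi G\|_{L^2}.
$$
Equation \eqref{eq.eps} now yields $\|\psi\theta\na u^\eps\|_{L^2}\le C$ uniformly in $\eps$, and Lemma \ref{lem.conv} applies. The example is given in Appendix \ref{app.ex}.
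\end{proof}

\begin{appendix}

\section{Linear parabolic systems}\label{app.lin}

The first lemma follows from the Gaussian bounds for fundamental matrices of systems that are parabolic in the sense of Petrovskii \cite[Chapter 9]{Fri64}. Inequality \eqref{symm} implies this parabolicity, uniformly, for all systems to which we apply the lemma.

\begin{lemma}[Uniform norms]\label{lem.lin}
Let $\MM$ be a uniformly parabolic tensor field on $\R^d\times[0,T]$ whose derivatives of all orders are bounded. The bounded solution of $\pa_te=\diver(\MM\na e)+F$ satisfies
$$
  \|e(t)\|_{C^k}\le C\Big(\|e(0)\|_{C^k}+\sup_{t'}\|F(t')\|_{C^k}\Big),\quad k\ge0.
$$
If $F=0$, then also $\|e(t)\|_{C^k}\le Ct^{-k/2}\|e(0)\|_{L^\infty}$. The constants depend only on $k$, $T$, the dimensions, the parabolicity constant, and the bounds for $\MM$.
\end{lemma}

Let $Q_\varrho$ denote a backward parabolic cylinder of radius $\varrho$. Let $\MM(y,s)$ be smooth and periodic with $\MM G:G\ge c|G|^2$, and let $w$ solve $\pa_tw=\diver(\MM(x/\eps,t/\eps^2)\na w)$ in $Q_{2\varrho}$. By \cite[Theorem 1.1]{GeSh15}, for each $2<q<\infty$,
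\begin{equation}\label{GS}
  \bigg(\frac1{|Q_\varrho|}\int_{Q_\varrho}|\na w|^q\bigg)^{1/q}
  \le\frac C\varrho\bigg(\frac1{|Q_{2\varrho}|}\int_{Q_{2\varrho}}|w|^2\bigg)^{1/2},
\end{equation}
where $C$ is independent of $\eps$ and of the cylinder.

\begin{lemma}[H\"older bound]\label{lem.hol}
Let $M$ be a smooth $n\times n$ matrix field on $\T^d\times[0,T]$ whose eigenvalues have positive real parts. Let $P_k(x,t,y,s)$ be smooth, positive, and periodic in $(y,s)$, and let $P_k^\eps$ be its value at $(x,t,x/\eps,t/\eps^2)$, where $1/\eps\in\mathbb N$. For smooth $f$, the solutions of
\begin{equation}\label{lin.eps}
  \pa_tu=\sum_{k=1}^d\pa_k\big((P_k^\eps M+E)\pa_ku\big),\quad u(0)=f,
\end{equation}
are bounded in $C^{1/2,1/4}(\T^d\times[0,T])$, uniformly in $\eps$ and in all matrix fields $E$ with sufficiently small uniform norm.
\end{lemma}

\begin{proof}
Let $S(x,t)$ be the symmetric solution of $SM+M^\top S=4I$. Testing with $Su$ gives a uniform energy estimate. The function $w=u-f$, extended by zero to $t<0$, solves the same system with an additional term $\diver F$, where $F$ is uniformly bounded. For $t<0$, we freeze the slow time of the coefficients at zero.

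Freeze the slow variables at a point $(x_0,t_0)$ and drop $E$. After multiplying the unknown by $S(x_0,t_0)^{1/2}$, estimate \eqref{GS} applies. With $q=4(d+2)$ and the Poincar\'e inequality for solutions \cite[Lemma 2.2]{GeSh15}, it shows that the energy of solutions of the frozen system on $Q_\varrho$ decays like $\varrho^{d+3/2}$. We compare $w$ with the frozen solution that has the same values on the parabolic boundary of $Q_{\varrho'}$. For $\varrho\le\varrho'$ and cylinders near $(x_0,t_0)$, this gives
$$
  \int_{Q_\varrho}|\na w|^2\le C\Big(\Big(\frac\varrho{\varrho'}\Big)^{d+3/2}+\omega^2\Big)\int_{Q_{\varrho'}}|\na w|^2+C(\varrho')^{d+2}.
$$
Here $\omega$ is the uniform distance between the true and the frozen coefficients, which is small if the neighborhood and $E$ are small. The iteration lemma \cite[Chapter III, Lemma 2.1]{Gia83} and a finite covering yield $\int_{Q_\varrho}|\na w|^2\le C\varrho^{d+1}$. The Poincar\'e inequality and Campanato's criterion conclude the proof.
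\end{proof}

\section{Proof of Lemma \ref{lem.heat}}\label{app.heat}

By the maximum principle, $v$ stays in a compact subset of $\OO$. Set $M(x,t)=A(v(x,t))$. It suffices to approximate $v$ uniformly on $\T^d\times[0,T]$ by solutions of
\begin{equation}\label{goal}
  \pa_tu=\diver(pM\na u),\quad u(0)=f,
\end{equation}
with smooth $p>0$, since all sufficiently close ones are paths. After rescaling time, we may assume that $q<1/2$. We set $\ell=\sqrt{2q}\in(0,1)$.

We use the following principle twice. Suppose that $V^\eps=V+O(\eps)$ uniformly, that $V(0)=f$, and that $V^\eps$ solves \eqref{lin.eps} with $E=0$ up to a residual of size $O(\eps)$ in $L^2(0,T;H^{-1})$. Then the exact solutions converge to $V$ in $L^2$ by the energy estimate, and uniformly by Lemma \ref{lem.hol}. We also recall that a smooth function $g(x,t,x/\eps,t/\eps^2)$ is $O(\eps)$ in $H^{-1}$ if $g$ is periodic in $(y,s)$ with zero mean in $y$.

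{\em Step 1: a travelling barrier.} For $\Lambda>0$, define
\begin{align*}
  \kappa(x,\theta)&=\exp\big(\Lambda(\cos2\pi(\theta-\ell/2)-\cos\pi\ell)\big),\\
  W(x,t,\theta)&=\int_{-\infty}^\theta\exp\bigg(-M^{-1}\int_\sigma^\theta\frac{d\theta'}{\kappa(x,\theta')}\bigg)d\sigma.
\end{align*}
The matrix $W$ is smooth and periodic in $\theta$, and $W_\theta+\kappa^{-1}M^{-1}W=I$. With $Q_\Lambda=\int_0^1Wd\theta$ and $\chi=Q_\Lambda-W$, this reads
\begin{equation}\label{corr}
  \kappa M(I+\chi_\theta)=Q_\Lambda-\chi,\quad\int_0^1\chi\,d\theta=0.
\end{equation}
As $\Lambda\to\infty$, we have $\kappa\to\infty$ for $\theta\in(0,\ell)$ and $\kappa\to0$ for $\theta\in(\ell,1)$. The inner integral in the definition of $W$ is at least $(1-\max\ell)\lfloor\theta-\sigma\rfloor$, and $e^{-tM^{-1}}$ decays exponentially. By dominated convergence, $W\to\theta I$ on $(0,\ell)$ and $W\to0$ on $(\ell,1)$, boundedly. The argument also applies along any convergent sequence of points $(x,t)$. Therefore
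$$
  Q_\Lambda\to\tfrac12\ell^2I=qI\quad\text{uniformly.}
$$
Let $v_\Lambda$ solve $\pa_tv_\Lambda=\diver(Q_\Lambda\na v_\Lambda)$ with $v_\Lambda(0)=f$. The energy estimate and Lemma \ref{lem.hol}, applied with $P_kM=qI$ and $E=Q_\Lambda-qI$, give $v_\Lambda\to v$ uniformly. We fix a large $\Lambda$.

{\em Step 2: diagonal conductivities.} Let $P_k=\kappa(x,y_k-s)$, $\theta_k=x_k/\eps-t/\eps^2$, and
$$
  V^\eps=v_\Lambda+\eps\sum_{k=1}^d\chi(x,t,\theta_k)\pa_kv_\Lambda.
$$
By \eqref{corr},
$$
  P_k^\eps M\pa_kV^\eps=\big(Q_\Lambda-\chi(\theta_k)\big)\pa_kv_\Lambda+O(\eps),\quad
  \pa_tV^\eps=\pa_tv_\Lambda-\frac1\eps\sum_{k=1}^d\chi_\theta(\theta_k)\pa_kv_\Lambda+O(\eps).
$$
The terms of order $1/\eps$ cancel in the residual. Up to $O(\eps)$ in $H^{-1}$, what remains is $\sum_k\pa_{x_k}(\chi\pa_kv_\Lambda)$, with the derivative taken at fixed $\theta_k$. This has zero mean in the fast variable. So the solutions of \eqref{lin.eps} with $E=0$ converge uniformly to $v_\Lambda$. We fix a small $\eps$ and denote the corresponding coefficients and solution by $\bar P_k(x,t)$ and $V$.

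{\em Step 3: scalar conductivities.} Choose a constant $c>\max_k\sup\bar P_k$ and set
$$
  \alpha_k(x,t,y_k)=1+\big(1-\bar P_k^2/c^2\big)^{1/2}\cos2\pi y_k,\quad p=c\prod_{k=1}^d\alpha_k.
$$
In $y_k$, the function $\alpha_k$ has arithmetic mean one and harmonic mean $\bar P_k/c$. Hence there is a smooth periodic function $\chi_k(x,t,y_k)$ with $c\alpha_k(1+\pa_{y_k}\chi_k)=\bar P_k$. For a new parameter $\eps$, the function $V^\eps=V+\eps\sum_k\chi_k(x,t,x_k/\eps)\pa_kV$ satisfies
$$
  p^\eps M\pa_kV^\eps=\bar P_k\Big(\prod_{j\ne k}\alpha_j\Big)M\pa_kV+O(\eps),\quad
  \pa_tV^\eps=\pa_tV+O(\eps).
$$
The product does not depend on $y_k$ and has mean one. So the residual is again $O(\eps)$ in $H^{-1}$. The solutions of \eqref{goal} with conductivity $p^\eps$ converge uniformly to $V$, which proves the lemma. \qed

\section{An example satisfying Assumption A3 without an entropy}\label{app.ex}

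Let $n=3$, and write $u'=(u_1,u_2)$ and $u^\perp=(-u_2,u_1)$, with the same notation for other vectors. We consider
$$
  A(u)=\begin{pmatrix}1&0&-u_2\\0&1&u_1\\u_2&-u_1&1-|u'|^2\end{pmatrix},\quad
  K=\{|u'|\le1,\ |u_3|\le1\}.
$$
The eigenvalues are $1$ and the roots of $\lambda^2-(2-|u'|^2)\lambda+1$. So Assumption A1 holds on $\dom=\{|u'|^2<2\}$.

Along the circle $\gamma(t)=(\cos t,\sin t,0)$, we have $A(\gamma)e_3=\dot\gamma$. An entropy $h$ on $K$ would satisfy
$$
  \frac d{dt}\,\pa_3h(\gamma(t))=h''(\gamma)e_3\cdot A(\gamma)e_3>0,
$$
which is impossible on a closed curve.

To verify Assumption A3, let $\eta>0$ be small and set
$$
  \varphi(u)=u+\eta u_3(u^\perp,0),\quad
  D=\operatorname{diag}(\eta^{2/3},\eta^{2/3},\eta^{4/3}),\quad
  R=\tfrac12\operatorname{diag}(1,1,\eta).
$$
On $K$, the left-hand side of \eqref{S1} is at most $\eta(|\xi_3||\zeta'|+|\zeta_3||\xi'|+2|\xi'||\zeta'|)$. By Young's inequality, \eqref{S1} holds for $\eta<1/8$. Next,
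\begin{align*}
  \varphi'(u)\xi\cdot A(u)\xi
  &=|\xi'|^2+\big(1-(1-\eta)|u'|^2\big)\xi_3^2+\eta\xi_3(u^\perp+u_3u')\cdot\xi'\\
  &\ge|\xi'|^2+\eta\xi_3^2-2\eta|\xi_3||\xi'|,\\
  |D\zeta\cdot A(u)\xi|&\le C\big(\eta^{2/3}|\zeta'|+\eta^{4/3}|\zeta_3|\big)|\xi|.
\end{align*}
With $N^2=|\xi'|^2+\eta\xi_3^2+|\zeta'|^2+\eta\zeta_3^2$, the left-hand side of \eqref{S2} exceeds the right-hand side by at least $(1/2-C\eta^{1/6})N^2$. So \eqref{S2} holds for small $\eta$.

By Theorems \ref{thm1} and \ref{thm3}, this system homogenizes near $K$ in the class of static periodic media, but not in the class of all periodic media.

\end{appendix}

\end{document}
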